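\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{runningexample}{Running Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\lie}{\mathfrak{g}}

\title{Exact Agreement in Directed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents in a directed network repeatedly replace their opinions with weighted averages of the opinions they observe, always keeping positive weight on their own. We characterize the networks in which the weights can be scheduled so that all opinions coincide after finitely many rounds, settling a question left open by Hendrickx, Shi, and Johansson (2015). This is possible if and only if the network is strongly connected, contains a cycle of even length, and is not a single cycle of length four or more. Every such network can compute the exact average, either with all self-weights above any given number smaller than one half, or with doubly stochastic updates. For undirected networks, we reduce the number of rounds from quadratic to linear in the number of agents and find its optimal dependence on the self-weights.
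\end{abstract}

\section{Introduction}

Repeated local averaging is a basic model of how a group reaches agreement. It describes the formation of opinions \citep{DeGroot}, the coordination of autonomous vehicles \citep{JLM}, and the exchange of estimates in distributed optimization \citep{TBA}. It asks very little of the participants: each stores one number and moves it toward the numbers held by her neighbors. Its drawback is that agreement typically arrives only in the limit.

In this paper, we ask which networks allow averaging to produce \emph{exact} agreement in finitely many rounds. A designer knows who can listen to whom and fixes the weights for every round in advance. The weights are nonnegative and sum to one, and each agent must put positive weight on herself. The same schedule has to work for all initial opinions. In matrix terms, we ask when a product of stochastic matrices with positive diagonals, supported on a given directed graph, can have rank one.

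The question is due to \citet{HSJ}. They showed that every connected undirected network of $n$ agents can compute the average in $n(n-1)/2$ rounds. For directed networks they found three obstacles: agreement is impossible if the network is not strongly connected, if it has no cycle of even length, or if it consists of a single long cycle. They also gave one four-agent example in which agreement is possible without a two-way spanning tree. They left the characterization open, remarking that the precise conditions ``could be intricate.''

Our main result shows that these three obstacles are the only ones. A single even cycle, together with any other arc, is enough for a strongly connected network to compute the average exactly, and $5n^2$ rounds suffice. It follows that the possibility of exact agreement can be decided in polynomial time.

Intuitively, an agent who keeps weight on her own opinion can land on the eventual consensus only by listening to someone who errs in the opposite direction. Disagreement therefore disappears only through cancellation, and cancellation requires errors that alternate in sign around a cycle. A single long cycle cannot create such a pattern, because averaging along it never increases the number of sign changes. One additional arc gives some agent two sources, and by listening to them in turn she can produce the alternation.

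We then ask how attached to their own opinions the agents may be. The threshold is the same in all networks in which agreement is possible. The designer can keep all self-weights above any given $\alpha<1/2$, and she can never keep them all above $1/2$.

For undirected networks we also determine the worst-case speed. With self-weights at least $\alpha<1/2$, the number of rounds needed is of order $n\log\frac{2}{1-2\alpha}$, up to absolute constants. In particular, the quadratic bound of \citet{HSJ} can be replaced by a linear one.

Finally, we require every round to preserve the average, as it must if the numbers represent a conserved quantity such as workload. The characterization is unchanged. It follows from a stronger property: in these networks, average-preserving updates can apply \emph{any} linear map to the vector of deviations from the mean, up to a positive scalar.

\paragraph{The role of self-weights.} If agents may discard their opinions, the problem is easy, since everyone can copy one agent. Positive self-weights rule this out. They are a standard assumption in the consensus literature, and they arise automatically when the rounds are samples of a continuous-time process. They also have a probabilistic reading. Our results describe the directed graphs on which a time-inhomogeneous random walk that may always stay put can forget its starting point exactly.

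\subsection{Literature review}

The closest paper is \citet{HSJ}. The necessity part of our characterization is theirs (Propositions 1--3); we include a short proof for completeness. Our contribution to the characterization is sufficiency. Their construction for undirected networks adds one agent at a time to a group that already agrees, by sending a wave of overshooting opinions through a tree. We use a version of this wave that respects a lower bound on self-weights, and we merge large groups in parallel. \citet{KoGao} gave an earlier finite-time algorithm for undirected networks, which preserves the average in every round. To our knowledge, neither the directed characterization nor a subquadratic bound for general undirected networks was previously available in this model.

Other work obtains finite-time agreement under different rules. \citet{HJOV} allow arbitrary real weights, and \citet{SH} allow agents to store past values. \citet{SLJJ} and \citet{Takezawa} let the designer choose which agents interact, while \citet{Paun} treats networks that contain a spanning hypercube or a similar product structure. \citet{Olshevsky} obtains approximate agreement in linear time on undirected networks using additional memory. \citet{CE} compute general linear maps in continuous time with weights of arbitrary sign.

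Several of our tools come from elsewhere. The link between even cycles and singular matrices belongs to the theory of sign-nonsingularity \citep{BMQ}. Our upper bound of one half on self-weights uses the elementary eigenvalue argument by which \citet[Theorem 3]{DS} show that reports that are truthful with probability above one half cannot be made uninformative. In the average-preserving case, we approximate inverses by repeatedly multiplying conjugates over a finite group, a device from quantum compiling \citep[see][]{BO}. We pass from approximate to exact reachability by a standard argument of control theory \citep{JS}. Permutation groups generated by the cycles of a graph also appear in \citet{Wilson}.

\section{Model}

There are $n\geq2$ \emph{agents}, who are the vertices of a directed graph $G$ without loops, called the \emph{network}. An arc $j\to i$ means that $i$ can listen to $j$. Paths and cycles are directed and do not repeat agents. Two opposite arcs form a cycle of length two. The network is \emph{strongly connected} if there is a path from every agent to every other, and then $D$ denotes the largest length of a shortest such path. It is \emph{undirected} if the reverse of every arc is an arc. It is a \emph{ring} if its arcs form exactly one cycle through all agents.

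An \emph{update matrix} is a nonnegative $n\times n$ matrix $A$ such that
\[
A\one=\one,\qquad A_{ii}>0\ \text{ for all }i,\qquad A_{ij}=0\ \text{ if $i\neq j$ and $j\to i$ is not an arc},
\]
where $\one$ is the vector of ones. We call $A_{ii}$ the \emph{self-weight} of agent $i$. A \emph{schedule} with $T$ rounds is a sequence $(A_1,\dots,A_T)$ of update matrices. It moves a profile of opinions $x(0)\in\R^n$ according to $x(t)=A_tx(t-1)$, and its \emph{product} is $A_T\cdots A_1$. When we describe a round, agents who are not mentioned keep their opinions. We say that $i$ \emph{averages with} $j$ if she puts weight $1/2$ on each of $x_i$ and $x_j$.

A schedule \emph{reaches consensus} if its product has rank one, that is, equals $\one v^\top$ for a probability vector $v$. It \emph{computes the average} if its product is $J\triangleq\one\one^\top/n$. For $\alpha\in[0,1)$, an \emph{$\alpha$-schedule} is a schedule in which all self-weights are at least $\alpha$. For $\alpha<1/2$ we write
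\[
\rho\triangleq1-2\alpha.
\]
All constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

\begin{runningexample}
Four agents sit on the cycle $1\to2\to3\to4\to1$, and there is one further arc, $3\to1$. No two agents can listen to each other. If everyone averages with her predecessor on the cycle, the update is
\[
Rx=\tfrac12(x_4+x_1,\ x_1+x_2,\ x_2+x_3,\ x_3+x_4).
\]
This makes every profile of the form $(a,b,a,b)$ constant. But $R$ has rank three, and so do all of its powers. The question is whether the extra arc helps.
\end{runningexample}

\section{Main Results}

\subsection{Flexible Networks}

\begin{definition}
A network is \emph{flexible} if it is strongly connected, contains a cycle of even length, and is not a ring with four or more agents.
\end{definition}

Each requirement corresponds to one of the obstacles of \citet{HSJ}. An agent never fully forgets her initial opinion, so that opinion must be able to reach everyone. Without an even cycle, every update matrix is invertible. In a ring with four or more agents, no product has rank below three.

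\subsection{Possibility of Exact Agreement}

\begin{theorem}[Exact Agreement]\label{thm:main}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] some schedule reaches consensus;
\item[(ii)] the network is flexible;
\item[(iii)] for every strictly positive probability vector $\pi$, some schedule has product $\one\pi^\top$.
\end{enumerate}
If they hold, the schedule in (iii) can be chosen with at most $n(3D+2g)\leq5n^2$ rounds, where $g$ is the length of a shortest even cycle.
\end{theorem}
\begin{proof}
See Appendices \ref{app:prelim} and \ref{app:main}.
\end{proof}

\paragraph{Sketch of proof.} Although the schedule cannot depend on the opinions, it can be built one profile at a time. Given a partial schedule, pick any nonconstant profile in the image of its product and append rounds that make this profile constant. The rank then falls, so $n-1$ repetitions suffice.

For a single profile, we measure opinions relative to a target value inside their range and keep track only of signs. An agent cannot copy a neighbor's opinion, but she can copy its sign. If every agent can listen to someone of the opposite sign, then all agents can hit the target at once. The task is thus to reach such a sign pattern by copying.

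Take a shortest even cycle. Unless it has length two, which is the easy case, some agent on it has a second source besides her predecessor. We give her two sources opposite signs and let her copy them in turn, while the agents behind her pass the signs along. This makes the cycle alternate. (If the second source lies on the cycle itself, we use the fact that the shorter cycle it closes must be odd.) An alternating cycle can reverse all its signs repeatedly, and these reversals spread the alternation to the rest of the network. Lastly, a few preliminary rounds change the weights of the consensus into any desired ones.

\medskip

Whether a directed graph has an even cycle can be decided in polynomial time \citep{RST,McCuaig}. Moreover, every strongly connected directed graph with all in-degrees and out-degrees at least three has an even cycle \citep{Thomassen}. These results and Theorem \ref{thm:main} give the following.

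\begin{corollary}
Whether a network can reach consensus, or compute the average, is decidable in polynomial time. Every strongly connected network with all in-degrees and out-degrees at least three can compute the average.
\end{corollary}

\begin{runningexample}
The network is flexible, and five rounds suffice for consensus. Let
\begin{align*}
Qx&=\big(\tfrac14x_1+\tfrac34x_3,\ x_2,\ \tfrac12x_2+\tfrac12x_3,\ x_4\big),\\
Q'x&=\big(\tfrac1{10}x_1+\tfrac9{10}x_3,\ \tfrac34x_1+\tfrac14x_2,\ \tfrac12x_2+\tfrac12x_3,\ x_4\big).
\end{align*}
The image of $R$ is spanned by $\one$, $y=(1,0,-1,0)$, and $y'=(0,4,0,-4)$. We have $Qy=(-\frac12,0,-\frac12,0)$, which $R$ makes constant. Next, $RQy'=(-2,2,3,-1)$, and $Q'$ maps this profile to $(\frac52,-1,\frac52,-1)$, which $R$ also makes constant. Hence $RQ'RQR$ has rank one. The extra arc is used only to prepare alternating profiles; all cancellation takes place on the even cycle.
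\end{runningexample}

\subsection{Maximal Self-Weight}

The schedules behind Theorem \ref{thm:main} may use very small self-weights, so one might suspect that they work by nearly violating the positivity constraint. The next result shows that small self-weights are needed only for speed.

\begin{theorem}[Maximal Self-Weight]\label{thm:self}
Suppose that the network is flexible and $\alpha<1/2$. For every strictly positive probability vector $\pi$, some $\alpha$-schedule has product $\one\pi^\top$. The average can be computed by an $\alpha$-schedule with $O(n^4\log(2/\rho))$ rounds. If $\alpha>1/2$, no $\alpha$-schedule reaches consensus in any network.
\end{theorem}
\begin{proof}
See Appendices \ref{app:prelim} and \ref{app:self}.
\end{proof}

An agent with a large self-weight can still copy a sign, provided that her source stands still while she approaches it. The one operation that cannot be slowed down in this way is the reversal of an alternating cycle, in which all agents must change sign together. If their errors are first made equal in size, one round with self-weights $\alpha$ multiplies each error by $2\alpha-1$. This reverses the signs exactly when $\alpha<1/2$.

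\begin{remark}\label{rem:half}
Theorem \ref{thm:self} does not extend to $\alpha=1/2$. Two agents can agree with self-weights $1/2$, but three agents on an undirected path cannot. Indeed, if $x_1\leq x_2\leq x_3$, the next profile $x'$ satisfies
\[
x_1'\leq\tfrac12(x_1+x_2)\leq x_2'\leq\tfrac12(x_2+x_3)\leq x_3',
\]
so the order is preserved and $x_3'-x_1'\geq(x_3-x_1)/2$.
\end{remark}

\section{Undirected Networks}

Every connected undirected network is flexible. In such a network each edge is an even cycle, so cancellation can occur in many places at once. Let $T(n,\alpha)$ be the smallest number of rounds within which every connected undirected network of $n$ agents can compute the average by an $\alpha$-schedule.

\begin{theorem}[Speed of Agreement]\label{thm:speed}
For $n\geq3$ and $\alpha\in[0,1/2)$,
\[
T(n,\alpha)=\Theta\Big(n\log\frac{2}{1-2\alpha}\Big).
\]
The lower bound holds on the star, even if the schedule is only required to reach consensus.
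\end{theorem}
\begin{proof}
See Appendix \ref{app:speed}.
\end{proof}

For the upper bound, we split a spanning tree at a central agent, bring the branches to agreement in parallel, and then merge them from the smallest to the largest. Two adjacent groups are merged by a wave that travels outward from the edge between them. The agents at the front of the wave have overshot the target. They wait until the next agents have an error of the same size and the opposite sign, and then they move to the target while the next agents overshoot. Each overshoot is $\rho$ times the previous one, so each wait takes about $\log(2/\rho)$ rounds.

The lower bound is not caused by distance, since the star has diameter two. On the star, a round can lower the rank by at most one. Between two such rounds, the center must move from inside the range of the other opinions to well outside it. She can leave that range only by a margin of order $\rho$, and this margin then grows, relative to the range, by at most a constant factor per round.

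\section{Average-Preserving Updates}

The schedules constructed so far compute the average but do not preserve it along the way. We now require every update matrix to be doubly stochastic. For a cycle $C$, let $P_C$ be the permutation matrix that gives each agent on $C$ the opinion of her predecessor and fixes all other opinions. A \emph{partial rotation} is a matrix
\[
(1-t)I+tP_C,\qquad t\in[0,1).
\]
Every partial rotation is a doubly stochastic update matrix.

\begin{theorem}[Universality]\label{thm:universal}
Suppose that the network is flexible. For every real $n\times n$ matrix $X$ whose rows and columns all sum to zero, there is $\varepsilon>0$ such that $J+\varepsilon X$ is a product of finitely many partial rotations.
\end{theorem}
\begin{proof}
See Appendix \ref{app:universal}.
\end{proof}

Taking $X=0$ and using Theorem \ref{thm:main} for necessity, we obtain:

\begin{corollary}\label{cor:doubly}
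A network can compute the average by a schedule of doubly stochastic matrices if and only if it is flexible.
\end{corollary}

\paragraph{Sketch of proof.} Copying signs is no longer available, because an agent cannot move alone. Instead, we let the updates act on deviations from the mean and ignore their overall scale. Partial rotations approximate full rotations, and these generate a doubly transitive group of permutations. Performing a small update once under each relabeling in this group contracts all deviations by nearly the same factor. Up to scale, a small update can therefore be undone, which turns the problem into one about a Lie group. An even cycle puts a rank-one projection into its Lie algebra, and this forces the group to contain all invertible maps. An openness argument makes the approximation exact. Singular maps are obtained by inserting the half rotation of an even cycle.

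\begin{runningexample}
The matrices $Q$ and $Q'$ change the sum of the opinions. By Theorem \ref{thm:universal}, they can be avoided: partial rotations along the four-cycle and along the triangle $1\to2\to3\to1$ suffice to compute the average.
\end{runningexample}

\section{Concluding Remarks}

\paragraph{Summary.} We characterized the directed networks in which averaging with positive self-weights can end in exact agreement. The same networks can compute every strictly positive weighted average, tolerate any lower bound on self-weights below one half, and compute the plain average without ever changing it. For undirected networks, we found the worst-case number of rounds up to a constant factor.

\paragraph{Implications for network design.} Exact agreement does not require two-way links, additional memory, or negative weights. A ring of even length needs one more arc, placed anywhere. A ring of odd length needs one more arc that closes an even cycle. Our schedules are, however, computed centrally from the network, and they presume exact arithmetic.

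\paragraph{Directions for future research.} We leave three questions open. For flexible directed networks, the worst-case number of rounds lies between $n-1$ and $5n^2$, and we do not know its order. The proof of Theorem \ref{thm:universal} gives no explicit bound on the number of rounds. Finally, we have not classified the networks that can reach consensus in the boundary case $\alpha=1/2$.

\appendix

\section{Proofs}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:self}}\label{app:prelim}

The two theorems rest on the same four lemmas. The first reduces consensus to a statement about one profile.

\begin{lemma}\label{lem:rank}
Suppose that every profile is mapped to a constant profile by some $\alpha$-schedule with at most $\tau$ rounds. Then some $\alpha$-schedule with at most $(n-1)\tau$ rounds reaches consensus.
\end{lemma}
\begin{proof}
Let $M$ be the product of the rounds chosen so far, starting with $M=I$. Its image contains $\one$. If its rank exceeds one, its image also contains a nonconstant $x$. Append a schedule whose product $N$ satisfies $Nx=c\one$. Then $N$ annihilates the nonzero vector $x-c\one$ in the image of $M$, so $NM$ has lower rank than $M$. After at most $n-1$ such steps the rank is one.
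\end{proof}

We next define three operations on profiles with no zero entry.
\begin{itemize}
\item \emph{Shift.} Let $F$ be a set of arcs that contains no cycle and has at most one arc into each agent. For every arc $j\to i$ in $F$, agent $i$ acquires the sign that $j$ had before the operation. All other signs are unchanged.
\item \emph{Reversal.} The signs alternate around a cycle, and all signs on that cycle are reversed. All other signs are unchanged.
\item \emph{Cancellation.} Every agent can listen to an agent of the opposite sign, and the profile becomes zero.
\end{itemize}

\begin{lemma}\label{lem:ops}
Given the profile, each operation can be performed in one round. Moreover, let $\alpha\in(0,1/2)$ and suppose that $0<\eta\leq|x_i|\leq1$ for all $i$. Then each operation can be performed by an $\alpha$-schedule with $O(n\log(4/\eta))$ rounds, in such a way that after a shift or a reversal all absolute values lie in $[\rho\eta/2,1]$.
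\end{lemma}
\begin{proof}
For a shift or a reversal in one round, each agent concerned puts a sufficiently small positive weight on herself and the rest on her source, which in a reversal is her predecessor on the cycle. For a cancellation, agent $i$ picks a source $j$ of the opposite sign, puts weight $|x_j|/(|x_i|+|x_j|)$ on herself, and puts the rest on $j$.

Now fix $\alpha$. To perform a shift, process the arcs of $F$ one at a time, taking the arcs out of each agent before the arc into her. This is possible because $F$ has no cycle. When $j\to i$ is processed, $j$ still has her original opinion. Let $i$ average with $j$ for $\lceil\log_2(4/\eta)\rceil$ rounds. She is then within $\eta/2$ of $x_j$, so her opinion has the sign of $x_j$ and absolute value at least $\eta/2$.

An agent with a source of the opposite sign can multiply her opinion by any factor in $[1/2,1]$ in one round, using a self-weight of at least $1/2$. She can therefore reduce its absolute value to exactly $\eta$, without changing its sign, in at most $\lceil\log_2(1/\eta)\rceil$ rounds. For a reversal, do this for every agent on the cycle. Then let each of them put weight $\alpha$ on herself and $1-\alpha$ on her predecessor, which multiplies her opinion by $-\rho$. For a cancellation, reduce all absolute values to $\eta$ and let every agent average with a source of the opposite sign.

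Finally, no update matrix increases the largest absolute value.
\end{proof}

The next lemma is where flexibility is used.

\begin{lemma}\label{lem:signs}
Suppose that the network is flexible. Every profile that has no zero entry and has entries of both signs can be brought to zero by at most $3D+2g$ operations.
\end{lemma}
\begin{proof}
\emph{Step 1: Give two chosen agents opposite signs.} Let $a\neq b$ have the same sign. Take a shortest path from the set of agents with the other sign to the set $\{a,b\}$. It has at most $D$ arcs, and only its last agent belongs to $\{a,b\}$. Shifting along its arcs one at a time, from first to last, gives $a$ and $b$ opposite signs.

\medskip\noindent
\emph{Step 2: Make an even cycle alternate.} Let $C$ be a shortest even cycle, labeled
\[
0\to1\to\dots\to g-1\to0.
\]
We show that at most $D+2g-1$ shifts make the signs alternate around $C$. If $g=2$, this is Step 1. Suppose that $g\geq4$.

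Assume first that some agent is not on $C$. By strong connectivity, an arc enters $C$ from an agent $w$ outside it. Choose the labels so that this arc is $w\to0$. Use Step 1 to give $w$ and $g-1$ opposite signs. Consider the shifts along the two paths
\[
w\to0\to1\to\dots\to g-2,\qquad g-1\to0\to1\to\dots\to g-2.
\]
Neither changes the sign of $w$ or of $g-1$. Each advances the signs on $0,\dots,g-2$ by one place, and the choice of path determines the new sign of agent $0$. Hence $g-1$ such shifts produce any desired signs on $0,\dots,g-2$. Choose the ones that alternate with the sign of $g-1$.

Assume next that $C$ contains all agents. The network is not a ring, so it has an arc that is not in $C$. Choose the labels so that this arc is $d\to0$, where $1\leq d\leq g-2$. The cycle $0\to\dots\to d\to0$ has length $d+1<g$, so its length is odd. Thus $d$ is even and $d\geq2$. Use Step 1 to give $d$ and $g-1$ opposite signs. As before, $d$ shifts along the paths
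\[
d\to0\to\dots\to d-1,\qquad g-1\to0\to\dots\to d-1
\]
make the signs of $0,\dots,d$ alternate.

Now suppose that the signs of $0,\dots,k$ alternate, where $d\leq k\leq g-2$. After a shift along $0\to1\to\dots\to k+1$, the signs of $1,\dots,k+1$ alternate. Since $d$ is even, agents $1$ and $d$ then have opposite signs. A shift along the single arc $d\to0$ therefore makes the signs of $0,\dots,k+1$ alternate. Repeating this makes all of $C$ alternate. The number of shifts is at most $D+d+2(g-1-d)\leq D+2g-1$.

\medskip\noindent
\emph{Step 3: Spread the alternation and cancel.} Give each agent $i$ a parent $p(i)$ such that $p(i)\to i$ is an arc. On $C$, the parent is the predecessor. Outside $C$, it is the previous agent on a shortest path from $C$ to $i$. Call $i$ \emph{ready} if $i$ and $p(i)$ have opposite signs. After Step 2, all agents on $C$ are ready.

Perform a shift along $\{p(i)\to i:i\notin C\}$, followed by a reversal of $C$. Together they give every agent the former sign of her parent. Hence $i$ is ready afterward if and only if $p(i)$ was ready before. After $k$ repetitions, all agents at distance at most $k$ from $C$ are ready. After $D$ repetitions everyone is ready, and a cancellation applies. The total number of operations is at most $(D+2g-1)+2D+1$.
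\end{proof}

The last lemma adjusts the weights of the consensus.

\begin{lemma}\label{lem:weights}
Suppose that the network is strongly connected, and let $v$ and $\pi$ be strictly positive probability vectors. There is a schedule with $D$ rounds whose product $M$ satisfies $v^\top M=\pi^\top$. There is also a $1/2$-schedule with this property and with $O(D+\log(1/\pi_{\min}))$ rounds, where $\pi_{\min}=\min_j\pi_j$.
\end{lemma}
\begin{proof}
Regard $v$ as a distribution of mass. Consider a step in which every agent keeps part of her mass and passes the rest to agents she can listen to. Let $B_{ik}$ be the fraction of the mass of $i$ that ends up at $k$. If everyone keeps a positive amount, then $B$ is an update matrix, and the step multiplies the row vector of masses by $B$ on the right. If steps $B_1,\dots,B_N$ turn $v$ into $\pi$, the schedule $(B_N,\dots,B_1)$ is as required.

For every pair $(i,j)$, place at $i$ a parcel of mass $v_i\pi_j$ with destination $j$. Fix for it a route of at most $D$ steps. Delivered mass never moves again, and the total mass destined for $j$ is $\pi_j$. For the first claim, advance all undelivered parcels in each of $D$ steps. Agent $i$ always keeps the parcel $(i,i)$, so self-weights are positive.

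For the second claim, begin with $N$ steps in which every undelivered parcel is split into halves, of which one advances and the other stays. In these steps all self-weights are at least $1/2$. If $Z$ is binomial with parameters $N$ and $1/2$, the mass still undelivered is at most
\[
\Pr(Z<D)\leq2^D\,\mathbb E[2^{-Z}]=2^D(3/4)^N.
\]
For $N=\lceil\log_{4/3}(2^{D+1}/\pi_{\min})\rceil$, this is at most $\pi_{\min}/2$. Every agent then holds delivered mass of at least $\pi_{\min}/2$, which is at least the total undelivered mass. Thus $D$ further steps can advance all undelivered mass while every agent keeps at least half of what she holds.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}\label{app:main}

Clearly (iii) implies (i).

\paragraph{(ii) implies (iii).} Let $x$ be nonconstant. Choose $c$ strictly between its smallest and largest entries and different from all its entries. By Lemmas \ref{lem:ops} and \ref{lem:signs}, a schedule with at most $3D+2g$ rounds maps $x-c\one$ to zero, and hence $x$ to $c\one$. By Lemma \ref{lem:rank}, a schedule with at most $(n-1)(3D+2g)$ rounds has product $\one v^\top$. A product of update matrices has a positive diagonal, so $v$ is strictly positive. Precede this schedule by the $D$ rounds of Lemma \ref{lem:weights}. The product becomes $\one v^\top M=\one\pi^\top$, and the number of rounds is at most $n(3D+2g)$.

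\paragraph{(i) implies (ii).} This implication is due to \citet{HSJ}. A product of rank one has identical rows and a positive diagonal, so all its entries are positive. Hence the network is strongly connected.

If all cycles are odd, every nonzero term in the permutation expansion of the determinant of an update matrix comes from an even permutation. The diagonal term is positive, so the determinant is positive. Every product then has rank $n$.

Finally, consider a ring on $\mathbb Z/n\mathbb Z$ with $n\geq4$, in which $i$ listens to $i-1$. A nonzero term of a $3\times3$ minor of an update matrix assigns to each of three rows $i$ a column in $\{i,i-1\}$, injectively. Such an assignment preserves cyclic order. The associated permutation of three indices is thus a cyclic shift, which is even. Hence all $3\times3$ minors are nonnegative, and the principal ones are positive. By the Cauchy--Binet formula the same holds for every product, whose rank is therefore at least three. \qed

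\subsection{Completion of the proof of Theorem \ref{thm:self}}\label{app:self}

The case $\alpha=0$ is covered by Theorem \ref{thm:main}. Let $\alpha\in(0,1/2)$, and let $x$ be nonconstant. Subtract the midpoint of the largest gap between consecutive values of $x$, and divide by the range of $x$. The resulting profile has both signs, and its absolute values lie in $[1/(2n),1]$. Apply the at most $5n$ operations of Lemma \ref{lem:signs}, performed by $\alpha$-schedules as in Lemma \ref{lem:ops}. Until the final cancellation, all absolute values are at least $(\rho/2)^{5n}/(2n)$. Each operation thus takes $O(n^2\log(2/\rho))$ rounds, and $x$ becomes constant after $O(n^3\log(2/\rho))$ rounds. Lemma \ref{lem:rank} gives an $\alpha$-schedule that reaches consensus in $O(n^4\log(2/\rho))$ rounds. Preceding it by the $1/2$-schedule of Lemma \ref{lem:weights} gives the product $\one\pi^\top$. For uniform $\pi$, this adds $O(n)$ rounds.

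If $\alpha\in(1/2,1)$, write an update matrix with self-weights at least $\alpha$ as $\alpha I+(1-\alpha)B$, where $B$ is stochastic. It is singular only if $B$ has the eigenvalue $-\alpha/(1-\alpha)<-1$, which is impossible. Hence every $\alpha$-schedule has an invertible product. \qed

\subsection{Proof of Theorem \ref{thm:speed}}\label{app:speed}

\paragraph{Upper bound.} We may assume that $\alpha>0$, since for $\alpha=0$ we can use a $1/4$-schedule. Fix a spanning tree, and let $K\triangleq\lceil\log_{4/3}(3/\rho)\rceil+2$.

\begin{lemma}\label{lem:merge}
Let $S$ and $S'$ be disjoint rooted subtrees of depth at most $r$ whose roots are adjacent. There is an $\alpha$-schedule with at most $1+rK$ rounds, involving only agents in $S\cup S'$, that maps every profile constant on $S$ and constant on $S'$ to a profile constant on $S\cup S'$.
\end{lemma}
\begin{proof}
By linearity, it suffices to bring to zero the profile that equals $-1$ on $S$ and $1$ on $S'$. In the first round each root listens to the other, with self-weight $\alpha$ if she has a child in her own subtree and $1/2$ otherwise. From then on the two subtrees are treated separately and in parallel. We describe the rounds on $S'$. Those on $S$ are the same, with all opinions negated.

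Say that the profile is at \emph{stage $k$} if, with $s=\rho^{k+1}$:
\begin{enumerate}
\item[(a)] agents at depth less than $k$ hold $0$;
\item[(b)] agents at depth $k$ hold $-s$ if they have a child, and $0$ otherwise;
\item[(c)] for $j\geq1$, all agents at depth $k+j$ hold a common value $s+e_j$, where $0\leq e_j\leq\Lambda2^js$ and $\Lambda=3/\rho$.
\end{enumerate}
After the first round the profile is at stage $0$, with $e_j=1-\rho$. At stage $r$ it is zero. It remains to pass from stage $k$ to stage $k+1$ in $K$ rounds.

In each of the first $K-1$ rounds, agents at depth $k+j$ with $j\geq2$ average with their parents. Agents at depth $k+1$ move toward their parents, who hold $-s$, and stop at $\max\{s,e_1/2\}$. This point lies between the midpoint $e_1/2$ and their opinion $s+e_1$, so their self-weight is at least $1/2$. The new excesses are
\[
e_1'=\max\{0,\,e_1/2-s\},\qquad e_j'=(e_j+e_{j-1})/2\quad(j\geq2).
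\]
Hence the bound in (c) holds with $3\Lambda/4$ in place of $\Lambda$. After $K-2$ rounds it holds with $\Lambda=1$, so that $e_1\leq2s$. After one more round, $e_1=0$ and still $0\leq e_j\leq2^js$.

In the last round, each agent at depth $k$ who has a child averages with one child and reaches $0$. Each childless agent at depth $k+1$ averages with her parent and reaches $0$. Each other agent at depth $k+1$ puts weight $\alpha$ on herself and $1-\alpha$ on her parent, and reaches $-\rho s$. An agent at depth $k+1+j$ keeps the value $s+e_{j+1}$, and
\[
0\leq s+e_{j+1}-\rho s\leq(1+2^{j+1})s\leq(3/\rho)\,2^j\rho s.
\]
The profile is therefore at stage $k+1$.
\end{proof}

We show by induction that a tree with $m$ agents can reach consensus in at most $2(K+1)m$ rounds. This is trivial for $m=1$. Otherwise, choose a centroid $c$, that is, an agent whose removal leaves subtrees $S_1,\dots,S_q$ of sizes $m_1\leq\dots\leq m_q\leq m/2$. By induction, these reach consensus separately and in parallel within $(K+1)m$ rounds. For $i=1,\dots,q$, apply Lemma \ref{lem:merge} to $\{c\}\cup S_1\cup\dots\cup S_{i-1}$, rooted at $c$, and to $S_i$, rooted at its neighbor of $c$. Both have depth at most $m_i$. The merges take at most $\sum_i(1+m_iK)\leq(K+1)m$ rounds, which completes the induction.

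By Lemma \ref{lem:weights}, $O(n)$ preliminary rounds turn the consensus into the average. The total is $O(nK)=O(n\log(2/\rho))$.

\paragraph{Lower bound.} Consider the star with center $0$ and leaves $1,\dots,n-1$, and an $\alpha$-schedule that reaches consensus in $T$ rounds. We show that
\begin{equation}\label{eq:lower}
T\geq\max\Big\{n-1,\ (n-2)\log_8\frac1{2\rho}\Big\},
\end{equation}
which is of order $n\log(2/\rho)$ for $n\geq3$.

The submatrix of an update matrix indexed by the leaves is diagonal and invertible. Hence each round lowers the rank of the product by at most one, and there are exactly $n-1$ rounds that lower it. This proves the first bound. If $\alpha<1/4$, the second bound is negative. Suppose that $\alpha\geq1/4$, and let $t_1<t_2$ be two rounds that lower the rank. It suffices to show that $t_2-t_1\geq\log_8(1/(2\rho))$.

Choose $x(0)$ such that $x(t_2-1)\neq0$ and $x(t_2)=0$. Constant profiles never change, so $x(t)$ is nonconstant for $t<t_2$. Let $L(t)$ be the length of the interval spanned by the opinions of the leaves. Let $h(t)$ be the distance from the opinion of the center to this interval.

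\medskip\noindent
\emph{Step 1: $h(t_1)=0$ and $L(t_1)>0$.} The matrix $A=A_{t_1}$ is singular, so $\ell^\top A=0$ for some $\ell\neq0$. The column of leaf $i$ gives $\ell_iA_{ii}+\ell_0A_{0i}=0$. Thus we can normalize $\ell_0=1$, and then $\ell_i\leq0$ for all leaves. Also $\ell^\top\one=\ell^\top A\one=0$. The identity $\ell^\top x(t_1)=0$ therefore expresses $x_0(t_1)$ as a convex combination of the opinions of the leaves. Hence $h(t_1)=0$, and $L(t_1)>0$ because $x(t_1)$ is nonconstant.

\medskip\noindent
\emph{Step 2: $h(t_2-1)\geq L(t_2-1)/3$.} Write $A=A_{t_2}$ and $x=x(t_2-1)$. For each leaf, $A_{ii}x_i+(1-A_{ii})x_0=0$. Since $x\neq0$, we have $x_0\neq0$, and we may rescale so that $x_0=-1$. Then $x_i=(1-A_{ii})/A_{ii}\in[0,3]$, which gives $h\geq1$ and $L\leq3$.

\medskip\noindent
\emph{Step 3: The ratio $h/L$ grows slowly.} We claim that the values $h',L'$ after any round satisfy
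\begin{equation}\label{eq:growth}
h'\leq\max\{h,\ \rho(h+L)\},\qquad L'\geq\alpha L-h.
\end{equation}
Translate the opinions so that the center holds $0$ and the leaves span $[a,b]$. The round multiplies the opinion of each leaf by a factor in $[\alpha,1]$.

If $b\geq0$, the center moves to at most $(1-\alpha)b$, and some leaf remains at $\alpha b$ or above. The center then exceeds the highest leaf by at most $\rho b\leq\rho(h+L)$. If $b<0$, the center moves to at most $0$ and some leaf remains at $b=-h$ or above, so the excess is at most $h$. The same argument applies on the lower side. This proves the first inequality.

If $a\leq0\leq b$, then $L'\geq\alpha L$. If $a>0$, then $a=h$ and $L'\geq\alpha b-a\geq\alpha L-h$. The case $b<0$ is symmetric. This proves \eqref{eq:growth}.

If $L>0$ and $h/L\leq1/8$, then \eqref{eq:growth} gives $L'\geq L/8>0$ and $h'/L'\leq8\max\{h/L,\,2\rho\}$. By Step 1 and induction, whenever $2\rho\,8^k\leq1/8$ and $t_1+k<t_2$, we have $L(t_1+k)>0$ and
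\[
h(t_1+k)/L(t_1+k)\leq2\rho\,8^k\leq1/8.
\]
By Step 2 this conclusion fails for $k=t_2-1-t_1$. Hence $2\rho\,8^{t_2-t_1}>1$, which proves \eqref{eq:lower}. \qed

\subsection{Proof of Theorem \ref{thm:universal}}\label{app:universal}

Let $H=\{x\in\R^n:\one^\top x=0\}$. Matrices with zero row and column sums correspond, by restriction, to linear maps of $H$. A doubly stochastic matrix preserves $H$, and it equals $J+\varepsilon X$ if and only if it agrees with $\varepsilon X$ on $H$. We must therefore show that every element of $\End(H)$ is a positive multiple of a product of partial rotations restricted to $H$.

If $n=2$, a partial rotation acts on $H$ as multiplication by $1-2t$, which can be positive, zero, or negative. From now on let $n\geq3$. A flexible network is then not a ring. Let $\Pi$ be the permutation group generated by the matrices $P_C$, where $C$ ranges over all cycles.

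We use Jordan's theorem in the following form \citep[Theorem 13.1]{Wielandt}: if a primitive permutation group on $n$ points has a subgroup that is transitive on a set of $m$ points, with $1<m<n$, and fixes all other points, then the group is doubly transitive.

\begin{lemma}\label{lem:group}
The group $\Pi$ is doubly transitive. Consequently, every linear map of $H$ that commutes with $\Pi$ is scalar, and the only $\Pi$-invariant subspaces of $H$ are $\{0\}$ and $H$.
\end{lemma}
\begin{proof}
Every arc lies on a cycle, so $\Pi$ is transitive. Suppose that it is not primitive. It then preserves a partition of the agents into at least two blocks, each with at least two members.

Call a cycle $C$ \emph{crossing} if it is not contained in one block. A block that meets $C$ and is preserved by $P_C$ contains $C$. A block is preserved by $P_C$ if it contains an agent outside $C$, or both ends of an arc of $C$. Hence a crossing cycle is a union of blocks, and each of its arcs joins two different blocks.

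Let $C$ be crossing. Some power $P_C^k$ with $0<k<|C|$ maps one agent of $C$ to another in the same block, and so preserves that block. Since it commutes with $P_C$, it preserves every block in $C$. A nonempty proper set of consecutive agents of $C$ is not invariant under a nontrivial rotation. Therefore:
\begin{quote}
($*$) If a nonempty set of consecutive agents of a crossing cycle is a union of blocks, then it contains all agents of that cycle.
\end{quote}

Some arc joins two different blocks, so a crossing cycle $C$ exists. The network is strongly connected and is not a ring, so some arc not in $C$ leaves an agent $u$ of $C$. Follow this arc, and then a shortest path back to $C$, arriving at an agent $v$. Close the cycle with the segment $S$ of $C$ from $v$ to $u$, where $S=\{u\}$ if $v=u$. This gives a cycle $C'\neq C$ whose agents in common with $C$ are exactly those of $S$.

If $|S|=1$, then $C'$ has one agent in $C$ and another outside $C$. Otherwise $C'$ contains an arc of $C$. In both cases $C'$ is crossing. Thus $S$ is a union of blocks, and by ($*$) it contains all agents of $C$ and all agents of $C'$. Both cycles then consist of the path $S$ and the arc $u\to v$, contradicting $C'\neq C$. Hence $\Pi$ is primitive.

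Some cycle omits an agent, because a cycle through all agents together with one further arc yields a shorter cycle. Jordan's theorem, applied to the rotations of this cycle, shows that $\Pi$ is doubly transitive.

It follows that a matrix commuting with $\Pi$ has equal diagonal entries and equal off-diagonal entries, so it is scalar on $H$. Every linear map of $H$ that commutes with $\Pi$ extends to such a matrix by sending $\one$ to zero. The orthogonal projection onto an invariant subspace commutes with $\Pi$, which gives the last claim.
\end{proof}

From now on, all matrices are restricted to $H$. Let $\mathcal S\subseteq\GL(H)$ be the semigroup of positive multiples of invertible products of partial rotations. Let $\Gamma$ be its closure in $\GL(H)$, which is again a semigroup. A partial rotation is invertible whenever $t\neq1/2$. Letting $t\to1$ shows that $P_C\in\Gamma$. Since each $P_C$ has finite order, $\Pi\subseteq\Gamma$.

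\medskip\noindent
\emph{Step 1: Every $M\in\Gamma$ sufficiently close to $I$ has its inverse in $\Gamma$.} After multiplying by a positive scalar, we may assume that $\det M=1$. Define
\[
F(M)\triangleq\prod_{P\in\Pi}PMP^{-1},
\]
with the factors in a fixed order that begins with $P=I$. Then $\det F(M)=1$, and $F(M)=MN$ for some $N\in\Gamma$.

Write $M=I+Y$. Since $\det M=1$, the trace of $Y$ is of second order in $Y$. By Lemma \ref{lem:group},
\[
\sum_{P\in\Pi}PYP^{-1}=\frac{|\Pi|\operatorname{tr}Y}{n-1}\,I.
\]
Expanding the product therefore gives $\|F(M)-I\|\leq\kappa\|M-I\|^2$ for $M$ near $I$, where $\kappa$ depends only on the network. If $M$ is close enough to $I$, the iterates $F^k(M)$ converge to $I$. By induction, $F^k(M)=MN_k$ with $N_k\in\Gamma$. Thus $N_k\to M^{-1}$, and $M^{-1}\in\Gamma$.

\medskip\noindent
\emph{Step 2: $\Gamma=\GL(H)$.} The set $\Gamma_0=\Gamma\cap\Gamma^{-1}$ is a closed subgroup of $\GL(H)$, and hence a Lie subgroup. Let $\lie\subseteq\End(H)$ be its Lie algebra. For every cycle $C$ and all small $t>0$, the map $I+tP_C$ belongs to $\mathcal S$, and by Step 1 it belongs to $\Gamma_0$. Differentiating this curve gives
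\[
(I+tP_C)^{-1}P_C=\sum_{k\geq0}(-t)^kP_C^{k+1}\in\lie
\]
for all small $t>0$. Since $\lie$ is a linear subspace, it contains each coefficient of the series, and so all positive powers of $P_C$.

Now let $C$ be an even cycle, of length $g$. Let $z\in H$ be a unit vector whose entries are equal in size and alternate in sign on $C$, and vanish elsewhere. This vector spans the fixed space of $-P_C$, and $(-P_C)^g=I$. Hence
\[
E\triangleq zz^\top=\frac1g\sum_{k=1}^g(-P_C)^k\in\lie.
\]
For $Y\in\lie$, we have
\[
[Y,E]=YE-EY,\qquad[[Y,E],E]=YE+EY-2(z^\top Yz)E,
\]
so $YE$ and $EY$ belong to $\lie$. Consider the subspaces
\[
U=\{y\in H:yz^\top\in\lie\},\qquad W=\{w\in H:zw^\top\in\lie\}.
\]
Both contain $z$. For $y\in U$, $w\in W$, and $Y\in\lie$, the maps
\[
[Y,yz^\top]E=\big(Yy-(z^\top Yz)y\big)z^\top,\qquad
E[zw^\top,Y]=z\big(Y^\top w-(z^\top Yz)w\big)^\top
\]
belong to $\lie$. Hence $YU\subseteq U$ and $Y^\top W\subseteq W$. Taking $Y$ to be each generator of $\Pi$, whose transpose is its inverse, shows that $U$ and $W$ are $\Pi$-invariant. By Lemma \ref{lem:group}, $U=W=H$. For all $y,w\in H$, we then have
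\[
yw^\top=[yz^\top,zw^\top]+(w^\top y)E\in\lie.
\]
Thus $\lie=\End(H)$, and $\Gamma_0$ contains every map with positive determinant. The rotation $P_C$ of an even cycle has determinant $-1$ on $H$. Hence $\Gamma=\GL(H)$.

\medskip\noindent
\emph{Step 3: $\mathcal S=\GL(H)$.} Let $C_1,C_2,\dots$ be a sequence in which every cycle appears infinitely often. Define polynomial maps $\Phi_N:\R^{N+1}\to\End(H)$ by
\[
\Phi_N(s,t_1,\dots,t_N)=s\prod_{k=1}^N\big((1-t_k)I+t_kP_{C_k}\big).
\]
The Zariski closures of their images are irreducible and increasing in $N$. They are therefore eventually constant, since each strict inclusion raises the dimension. By setting unused parameters $t_k$ to zero, we see that every element of $\mathcal S$ lies in one of these images. By Step 2, $\mathcal S$ is dense in $\End(H)$. Hence the image of some $\Phi_N$ is Zariski dense; that is, the coordinates of $\Phi_N$ are algebraically independent.

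By the Jacobian criterion, the derivative of $\Phi_N$ is surjective outside a proper algebraic subset of $\R^{N+1}$. In particular, it is surjective at some point of the open set $\{s>0,\ 0<t_k<1/2\text{ for all }k\}$, which $\Phi_N$ maps into $\mathcal S$. Thus $\mathcal S$ contains a nonempty open set $\mathcal O$. For any $M\in\GL(H)$, the open set $\mathcal O^{-1}M$ meets the dense set $\mathcal S$. Hence $M\in\mathcal O\mathcal S\subseteq\mathcal S$.

\medskip\noindent
\emph{Step 4: Singular maps.} For the even cycle $C$ of Step 2, the partial rotation $A=(I+P_C)/2$ has the one-dimensional kernel spanned by $z$. Every linear map of $H$ with a one-dimensional kernel equals $MAM'$ for some $M,M'\in\GL(H)$. Every singular map is a product of such maps, because up to invertible factors it is diagonal with entries $0$ and $1$. By Step 3, every singular map is therefore a positive multiple of a product of partial rotations. \qed

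\end{document}
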